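\documentclass[12pt,oneside]{article}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{defin}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{teo}{Theorem}
\newtheorem{oss}{Remark}
\newtheorem{prop}{Proposition}
\newtheorem{coroll}{Corollary}

\newcommand{\p}{\mathfrak{p}}
\newcommand{\I}{\mathfrak{I}}
\newcommand{\CC}{\mathfrak{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\AAA}{\mathcal{A}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\PGL}{{\rm PGL}_2}
\newcommand{\GL}{{\rm GL}_2}
\newcommand{\SL}{{\rm SL}_2}
\newcommand{\Cl}{{\rm Cl}_S}
\newcommand{\Pic}{{\rm Pic}}
\newcommand{\Nm}{{\rm N}}

\title{Effective and uniform finiteness of cycles for rational maps with good reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
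\maketitle

\begin{abstract}\noindent
Let $S$ be a set of $s$ places of a number field $K$, including the archimedean places, and let $R_S$ be the ring of $S$-integers. Canci proved, ineffectively, that the cycles in $\mathbb{P}_1(K)$ of the rational maps with good reduction outside $S$ have only finitely many cross-ratios and normalized distance ideals. We make this theorem effective. We also show that all cycles of length different from $4$ together give at most $c^s$ cross-ratios and ideals, with $c$ absolute, while for length $4$ there is no bound in terms of $s$. Up to $\PGL(R_S)$, all but finitely many cycles of length at least $3$ are orbits of automorphisms of finite order. If $S$ contains a real or finite place, or if the class number is odd, we give an algorithm that finds exactly which cross-ratios and ideals occur.
\end{abstract}

\section{Introduction}
\noindent Let $K$ be a number field, $S$ a finite set of $s$ places of $K$ that includes the archimedean places, and $R_S$ the ring of $S$-integers. A rational map $\Phi=[F:G]$ over $K$ has \emph{good reduction} at a prime $\p$ if the binary forms $F,G$ can be scaled so that their coefficients are $\p$-integral and their resultant is a $\p$-unit. An \emph{$(S,n)$-cycle} is a tuple $(P_0,\ldots,P_{n-1})$ of distinct points of $\mathbb{P}_1(K)$, indexed by $\ZZ/n\ZZ$, such that $P_{i+1}=\Phi(P_i)$ for all $i$, for some map $\Phi$ of degree $\geq2$ with good reduction at every $\p\notin S$. No upper bound is imposed on the degree.

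We write $\PGL(R_S)$ for the group of automorphisms with good reduction outside $S$. Two tuples are \emph{equivalent} if an element of this group carries one to the other. The subgroup $\GL(R_S)/R_S^*$ has finite index, so it would give the same finiteness statements.

Narkiewicz \cite{N} bounded the length of polynomial cycles, and Morton and Silverman \cite{MS1} bounded the length of $(S,n)$-cycles in terms of $s$. Our subject is the cycles themselves. For polynomials, Halter-Koch and Narkiewicz \cite{HN} proved that there are finitely many normalized cycles, and Pezda \cite{P} gave an algorithm that finds them in a ring of integers. For rational maps, Canci \cite{C1} proved that there are finitely many inequivalent cycles through two given consecutive points. He also found infinitely many inequivalent $3$-cycles over $\ZZ[1/2]$, all of them orbits of an automorphism of order $3$. Later he showed that quadratic maps have finitely many inequivalent cycles of length $\geq3$ \cite{C2}. Both of his finiteness theorems are ineffective.

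A consequence of our main theorem is that, in all degrees, automorphisms are the only source of infinite families.

\begin{coroll}\label{cor}
Apart from finitely many equivalence classes, which belong to an effectively computable finite list, every $(S,n)$-cycle with $n\geq3$ has the form $(P,M(P),\ldots,M^{n-1}(P))$ with $M\in\PGL(R_S)$ of order $n$. For a given $n\geq3$, there are infinitely many inequivalent $(S,n)$-cycles if and only if $\PGL(R_S)$ has an element of order $n$.
\end{coroll}

For nonzero vectors $\bp=(x,y)$ and $\bp'=(x',y')$ in $K^2$ put $[\bp,\bp']=xy'-x'y$ and $\mathfrak{g}(\bp)=xR_S+yR_S$. If they represent distinct points $P,P'$, the ideal
\[
\I(P,P')=[\bp,\bp']\,\mathfrak{g}(\bp)^{-1}\mathfrak{g}(\bp')^{-1}\subset R_S
\]
depends only on the points. For a tuple $(P_0,\ldots,P_{n-1})$ put $\I_i=\I(P_0,P_i)$. Let $\mathbb{I}_{S,n}$ be the set of the ideals $\I_i\I_1^{-1}$ of all $(S,n)$-cycles, and let $\mathbb{I}_S=\bigcup_n\mathbb{I}_{S,n}$. The main theorem of \cite{C1} says that $\mathbb{I}_S$ is finite. Its proof uses the unit equation in three unknowns and, as Canci points out, does not allow one to find the ideals. The bound it yields for their number depends on the class number.

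Let $\Lambda_{S,n}$ be the set of cross-ratios of four distinct points lying in one $(S,n)$-cycle. Let $h$ be the absolute logarithmic height, $\Nm$ the norm, $\Delta_K$ the discriminant of $K$ and $\Cl$ the class group of $R_S$. Put
\[
Q_S=\prod_{\p\in S}\Nm\p,\qquad B=(2s)^s\,|\Delta_K|\,Q_S .
\]

\begin{teo}\label{main}
There is an effectively computable absolute constant $c$ with the following properties.
\begin{enumerate}
\item[(a)] Every $\lambda\in\bigcup_n\Lambda_{S,n}$ has $h(\lambda)\leq B^c$, and every $\mathfrak{a}\in\mathbb{I}_S$ has $\log\Nm\mathfrak{a}\leq B^c$.
\item[(b)] The sets $\bigcup_{n\neq4}\Lambda_{S,n}$ and $\bigcup_{n\neq4}\mathbb{I}_{S,n}$ have at most $c^s$ elements.
\item[(c)] The sets $\Lambda_{S,4}$ and $\mathbb{I}_{S,4}$ have at most $c^s\,|\Cl[2]|$ elements.
\end{enumerate}
\end{teo}

Part (a) gives a finite list of candidates. Since the degree of the maps is unbounded, it does not tell which candidates occur. We prove a criterion for a tuple to be a cycle (Proposition \ref{criterion}), and deduce the following.

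\begin{teo}\label{algo}
Suppose that $S$ contains a real or finite place, or that $|\Cl|$ is odd. Then there is an algorithm that lists exactly the $(S,n)$-cycles of all lengths up to $\PGL(K)$, and hence computes $\mathbb{I}_S$. If $S$ contains a real or finite place and $s\geq2$, the exceptional classes of Corollary \ref{cor} can also be listed exactly.
\end{teo}

The first assertion leaves out the totally imaginary fields of even class number with no finite place in $S$. Theorem \ref{main} and Corollary \ref{cor} hold there too, but we do not decide which candidates occur.

Our last result shows that the exception for length $4$ is necessary, and that the exponential bound cannot be replaced by a polynomial one.

\begin{teo}\label{sharp}
\begin{enumerate}
\item[(a)] For every $N$ there are a quartic field $K$ and a set $S$ with $s=4$ such that $|\mathbb{I}_{S,4}|\geq N$.
\item[(b)] Let $K=\QQ$ and $0<\theta<1/3$. There are arbitrarily large sets $S$ with $|\mathbb{I}_{S,4}|\geq\exp(s^\theta)$.
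\end{enumerate}
\end{teo}

Moreover, $\Lambda_{S,4}$ contains every $u$ such that $u$ and $1-u$ are $S$-units (Lemma \ref{four}). A subexponential count of cross-ratios would therefore improve Evertse's bound \cite{E1} for the unit equation.

Our starting point is the dynamical units of Morton and Silverman \cite{MS2}. From \cite{C1} we take the passage to subcycles and the relation ``square $=$ unit $+$ unit'' for length $4$. The ineffective step of \cite{C1} is length $6$. We treat it by applying Baker's inequality to several units at each place, in the spirit of Levin \cite{Le}, and by a congruence that the distances do not detect (Lemma \ref{three}). For the other lengths we locate each point from a subcycle by a bounded number of unit equations. This is why the count does not depend on $n$. The criterion of Section 2 uses a construction of forms avoiding a finite subscheme, familiar from \cite{CMPT,GLL}, and a theorem of Vaserstein and Liehl. The counting argument for Theorem \ref{sharp}(b) follows the method of \cite{EST,KS}.

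\section{Interpolation on $n$-tuples}
We use the following further notation:
\begin{itemize}
\item[$D$] the degree $[K:\QQ]$, so that $D\leq2s$;
\item[$R_\p$] the local ring at a prime $\p\notin S$, with valuation $v_\p$;
\item[$\delta_\p$] the logarithmic distance $\delta_\p(P,P')=v_\p(\I(P,P'))$;
\item[$\XX$] the projective line over $R_S$, with coordinates $X,Y$.
\end{itemize}
A map $\Phi=[F:G]$ of degree $d\geq1$ has good reduction outside $S$ exactly when it extends to an endomorphism of $\XX$. In that case let $\mathfrak{e}$ be the fractional ideal generated by the coefficients of $F$ and $G$. Then $F,G$ are sections without common zeros of $\Phi^*\OO(1)$, and
\begin{equation}\label{type}
\Phi^*\OO(1)\cong\OO(d)\otimes\mathfrak{e},\qquad {\rm Res}(F,G)R_S=\mathfrak{e}^{2d}.
\end{equation}

Fix a tuple $(P_0,\ldots,P_{n-1})$ of $n\geq2$ distinct points. Let $Z\subset\XX$ be the reduced union of the corresponding sections, and $\iota\colon Z\to\XX$ the inclusion. Then $Z={\rm Spec}\,\AAA$ for a subring $\AAA$ of finite index in $R_S^n$. The group $\Pic(Z)$ is finite and contains $\Cl$. We write it additively, and denote the class of $\OO(1)|_Z$ by $\ell$.

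An $R_S$-morphism $\phi\colon Z\to\XX$ corresponds to a rank one direct summand of $\AAA^2$, isomorphic to $\phi^*\OO(-1)$. Two such morphisms are \emph{disjoint} if their graphs do not meet, that is, if the summands are complementary. We say that $\phi$ \emph{extends} if it is the restriction of an endomorphism of $\XX$ of positive degree.

\begin{lemma}\label{disjoint}
If $\psi$ extends and $\phi$ is disjoint from $\psi$, then $\phi$ extends to an endomorphism of degree $\geq2$.
\end{lemma}
\begin{proof}
Let $[U:V]$ be an extension of $\psi$, where $U,V$ are sections without common zeros of a line bundle $\MM$ of degree $d\geq1$. Let $W$ be the reduced union of $Z$ and the zero divisors of $U$ and $Y$. It is the spectrum of an $R_S$-order in a product of number fields, so $\Pic(W)$ is finite. For a suitable large $k$, the bundle $\OO(k)|_W$ is therefore trivial, and a generator lifts to a form $T$ of degree $k$. The zero divisor $H$ of $T$ does not meet $W$. In particular $H\cap Z=\emptyset$, and both $\MM$ and $\OO(1)$ are trivial on $H$.

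Consider the locally split exact sequence
\[
0\to\MM^{-2}(mk)\to\MM^{-1}(mk)^{\oplus2}\to\OO(mk)\to0,
\]
with maps $\mu\mapsto\mu(U,V)$ and $(F,G)\mapsto UG-VF$. Take $m$ large. By Serre's vanishing theorem there is a global pair $(F_0,G_0)$ with $UG_0-VF_0=T^m$, and every section of $\MM^{-2}(mk)$ on $Z\sqcup H$ lifts to $\XX$.

Write $\phi=[f:g]$, where $f,g$ generate a line bundle on $Z$. By disjointness $Ug-Vf$ vanishes nowhere on $Z$. After multiplying $f$ and $g$ by $T^m/(Ug-Vf)$, we may assume that they are sections of $\MM^{-1}(mk)|_Z$ with $Ug-Vf=T^m$. By exactness there are sections $\mu_Z$ and $\mu_H$ with
\[
(f,g)-(F_0,G_0)=\mu_Z(U,V)\ \text{ on }Z,\qquad (F_0,G_0)=\mu_H(U,V)\ \text{ on }H.
\]
Choose a global section $\mu$ such that $\mu=\mu_Z$ on $Z$ and $\mu+\mu_H$ vanishes nowhere on $H$. Put $(F,G)=(F_0,G_0)+\mu(U,V)$. Since $UG-VF=T^m$, a common zero of $F$ and $G$ would lie on $H$, where there is none. So $[F:G]$ is an endomorphism of degree $mk-d\geq2$ that restricts to $\phi$.
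\end{proof}

\begin{oss}\label{degree}\rm
Every summand has a complement. Applying Lemma \ref{disjoint} twice, we see that a morphism which extends has an extension of degree $\geq2$. In particular, every cycle of length $n$ of an element of $\PGL(R_S)$ is an $(S,n)$-cycle.
\end{oss}

Consider the hypothesis
\begin{equation}\label{hyp}
s\geq2,\ \text{ and $S$ contains a real or finite place.}
\end{equation}
Under (\ref{hyp}), Vaserstein \cite{V} and Liehl \cite{Li} proved the following. For every nonzero ideal $\mathfrak{q}$ of $R_S$, the upper and lower elementary matrices with off-diagonal entry in $\mathfrak{q}$ generate a group that contains the principal congruence subgroup of level $\mathfrak{q}^2$ of $\SL(R_S)$.

\begin{lemma}\label{chain}
Assume (\ref{hyp}). If $\psi$ extends and $\phi^*\OO(1)\cong\psi^*\OO(1)$, then $\phi$ extends.
\end{lemma}
\begin{proof}
Write $\AAA^2=L\oplus L'$, where $L$ corresponds to $\psi$. Let $E$ be the group generated by the elements of $\SL(\AAA)$ that fix $L$ or $L'$ pointwise. We claim that $E=\SL(\AAA)$.

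Fix one of the $n$ factors of $K^n$, and a basis of $K^2$ adapted to the corresponding components of $L$ and $L'$. Take an elementary matrix in this basis, with entry in a sufficiently small nonzero ideal, and extend it by the identity on the other factors. Since $\AAA$ has finite index in $R_S^n$, the result lies in $\SL(\AAA)$, and hence in $E$. By the theorem just quoted, $E$ contains a principal congruence subgroup in each factor. So it contains the kernel of reduction modulo $f\AAA$ for some integer $f\geq1$. Over the finite ring $\AAA/f\AAA$ the modules $L,L'$ become free, and $\SL$ is generated by the elementary matrices in an adapted basis. These lift to $E$, because $L$ and $L'$ are projective. This proves the claim.

Form the graph on the rank one summands in which complementary summands are adjacent. Each generator of $E$ fixes $L$ or $L'$, so it preserves the component containing both. Thus $\SL(\AAA)$ preserves this component. The complement of a summand isomorphic to $L$ is isomorphic to $L^{-1}$, so $\GL(\AAA)$ is transitive on these summands. So is $\SL(\AAA)$, as one may rescale the complement by a unit. Hence $\phi$ lies in the component of $\psi$, and we apply Lemma \ref{disjoint} along a path.
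\end{proof}

\begin{defin}
The tuple is \emph{admissible} if the cyclic shift of $R_S^n$ maps $\AAA$ into itself. In that case $\sigma$ denotes the automorphism of $Z$ with $\sigma(P_i)=P_{i+1}$.
\end{defin}

Admissibility is a local condition at the primes dividing the ideals $\I(P_i,P_j)$.

\begin{prop}\label{criterion}
\begin{enumerate}
\item[(a)] An $(S,n)$-cycle is admissible and satisfies
\begin{equation}\label{pic}
\sigma^*\ell\in\ZZ\ell+\Cl[2].
\end{equation}
\item[(b)] An admissible tuple with $\I_1=R_S$ is an $(S,n)$-cycle.
\item[(c)] Under (\ref{hyp}), every admissible tuple satisfying (\ref{pic}) is an $(S,n)$-cycle.
\end{enumerate}
\end{prop}
\begin{proof}
(a) The map $\Phi$ restricts to a morphism $Z\to Z$, which is the shift. By (\ref{type}), $\sigma^*\ell=d\ell+e$ with $e\in\Cl$ and $2de=0$. Put $\tau=\sigma^*\ell-\ell=(d-1)\ell+e$. Since $\sigma^*e=e$, we have $\sigma^*\tau=d\tau$. Hence $d^n\tau=\tau$, and the order of $\tau$ is prime to $d$. Let $\kappa$ be an integer that acts on $\Pic(Z)$ as the projection onto the prime-to-$d$ part. Then $\tau=\kappa(d-1)\ell+\kappa e$ and $2\kappa e=0$.

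(b) As $\sigma$ is an automorphism, the sections $P_i$ and $P_{i+1}$ are disjoint for all $i$. So $\iota\sigma$ is disjoint from $\iota$, and Lemma \ref{disjoint} applies.

(c) Write $\sigma^*\ell=d\ell+e$ with $d\geq1$ and $e\in\Cl[2]$, and let $\mathfrak{e}$ be an ideal in the class $e$. An isomorphism $R_S^2\to\mathfrak{e}\oplus\mathfrak{e}$ gives an $M\in\PGL(R_S)$ whose entries generate $\mathfrak{e}$. The endomorphism $M\circ[X^d:Y^d]$ pulls $\OO(1)$ back to $\OO(d)\otimes\mathfrak{e}$. Now apply Lemma \ref{chain} to $\phi=\iota\sigma$, and use Remark \ref{degree}.
\end{proof}

The conditions of Proposition \ref{criterion} are decidable. The ring $\AAA$ can be computed from the points. If $\mathfrak{f}=fR_S^n\subset\AAA$ with $f\geq1$, one computes in $\Pic(Z)$ through the standard exact sequence
\[
(R_S^*)^n\to(R_S^n/\mathfrak{f})^*/(\AAA/\mathfrak{f})^*\to\Pic(Z)\to\Cl^{\,n}\to0 .
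\]

Call a rank two $R_S$-lattice $L\subset K^2$ \emph{square} if the class of $\bigwedge^2L$ is a square in $\Cl$. By Steinitz's theorem, this means that $A(L)=\mathfrak{a}\oplus\mathfrak{a}$ for some $A\in\GL(K)$ and some fractional ideal $\mathfrak{a}$. The coset $\PGL(R_S)A$ is determined by $L$ and can be computed from it.

\begin{lemma}\label{lattice}
Let a tuple of $n\geq3$ distinct points and a number $C$ be given. Its images $(P_i)$ under $\PGL(K)$ that satisfy
\[
\Nm\bigl(\I(P_0,P_1)\I(P_1,P_2)\I(P_0,P_2)\bigr)\leq C
\]
form finitely many equivalence classes, which can be listed.
\end{lemma}
\begin{proof}
We may assume that the given tuple begins with $\infty,0,1$. Let $A\in\GL(K)$ carry it to $(P_i)$, and let $\mathfrak{a}$ be generated by the entries of $A$. Fix $\p$, and represent $P_i$ by a primitive vector $\bp_i\in R_\p^2$. Then $A$ is proportional to the $\p$-integral matrix with columns $[\bp_1,\bp_2]\bp_0$ and $[\bp_2,\bp_0]\bp_1$. Hence $(\det A)\mathfrak{a}^{-2}$ divides the product of the three ideals. So the square lattice $A^{-1}(\mathfrak{a}\oplus\mathfrak{a})$ contains $R_S^2$ with index at most $C$. There are finitely many such lattices, and they can be listed.
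\end{proof}

\section{Cycles and unit equations}
The distance $\delta_\p$ is ultrametric, and a map with good reduction at $\p$ does not decrease it. This gives the following result of Morton and Silverman \cite[Propositions 5.1, 5.2 and 6.1]{MS2}.

\begin{prop}\label{ms}
In an $(S,n)$-cycle, $\I(P_i,P_j)=\I_{\gcd(i-j,n)}$ for $i\neq j$, and $\I_1$ divides every $\I_k$.\hfill$\square$
\end{prop}

Put $\CC_k=\I_k\I_1^{-1}$. We normalize the cross-ratio as
\[
\varrho(P_i,P_j;P_k,P_l)=\frac{[\bp_i,\bp_k][\bp_j,\bp_l]}{[\bp_i,\bp_l][\bp_j,\bp_k]},
\]
and abbreviate it to $\varrho(i,j;k,l)$ for points of a cycle. By Proposition \ref{ms} and the Pl\"ucker relation, $\varrho=\varrho(i,j;k,l)$ satisfies
\begin{equation}\label{ideals}
\varrho R_S=\frac{\CC_{i-k}\CC_{j-l}}{\CC_{i-l}\CC_{j-k}},\qquad
(1-\varrho)R_S=\frac{\CC_{i-j}\CC_{k-l}}{\CC_{i-l}\CC_{j-k}}.
\end{equation}
We have $\CC_1=\CC_{n-1}=R_S$, and (\ref{ideals}) gives
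\begin{equation}\label{square}
\CC_k^2=\varrho(0,k+1;k,1)\,R_S\qquad(2\leq k\leq n-2).
\end{equation}

\begin{lemma}\label{three}
Let $\Phi$ have good reduction outside $S$. If $M\in\PGL(K)$ agrees with $\Phi$ at three distinct points of a cycle, then $M\in\PGL(R_S)$.
\end{lemma}
\begin{proof}
Fix $\p\notin S$. We use only that $\Phi$ has good reduction at $\p$ and preserves the three mutual distances. So we may compose $\Phi$ and $M$ on either side with elements of $\PGL(R_\p)$.

Suppose that two of the points have distinct reductions. We may assume that they are $0$ and $\infty$, and that $\Phi$ fixes both. The third point $z$ has $v_\p(z)=\delta_\p(z,0)-\delta_\p(z,\infty)=v_\p(\Phi(z))$. So $M$ is multiplication by a $\p$-unit.

Otherwise we may assume that the points are $0,z_1,z_2$ with $v_\p(z_i)>0$, and that $\Phi(0)=0$. Good reduction gives $\Phi(z)=zg(z)$ with $g\in R_\p[[z]]$. As $v_\p(\Phi(z_1))=v_\p(z_1)$, the value $g(z_1)$ is a unit, so $1/g\in R_\p[[z]]$. The linear polynomial $\alpha+\beta z$ that agrees with $1/g$ at $z_1$ and $z_2$ therefore has $\beta\in R_\p$ and $\alpha\in R_\p^*$. Thus $M(z)=z/(\alpha+\beta z)$ has good reduction at $\p$.
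\end{proof}

From now on $c$ denotes an effectively computable absolute constant, which may change from one occurrence to the next. The absolute values $|\cdot|_v$ extend the usual ones of $\QQ$. We use four known results.
\begin{itemize}
\item[(D1)] For $\alpha,\beta\in K^*$, the equation $\alpha x+\beta y=1$ has at most $3\cdot7^{D+2s}$ solutions in $S$-units \cite{E1}. Their heights are at most $B^c\max\{1,h(\alpha),h(\beta)\}$ \cite[Theorem 1]{GY}.
\item[(D2)] The equation $x_1+x_2+x_3=1$ has at most $c^s$ solutions in $S$-units with no $x_i$ equal to $1$ \cite{E2}.
\item[(D3)] For an $S$-unit $u\neq1$ and $v\in S$, one has $\log|1-u|_v\geq-B^c\log(2+h(u))$ \cite[Theorem 4.2.1]{EG}.
\item[(D4)] Each of the $2^s$ classes of $R_S^*/R_S^{*2}$ has a representative of height at most $B^c$ \cite[Lemma 3]{GY}.
\end{itemize}
The published height bounds are collected in \cite[Theorem A, Lemmas 1--3, Proposition 5]{G}. They involve factors of size $(2s)^{cs}$, the norms of the primes in $S$, the class number $h_K$, the regulator ${\rm Reg}_K$ and the $S$-regulator. All of these are at most $B^c$. Indeed $D\leq2s$, the $S$-regulator is at most $h_K{\rm Reg}_KQ_S$, we have ${\rm Reg}_K>1/5$, and $h_K{\rm Reg}_K\leq|\Delta_K|^{1/2}\max\{1,\log|\Delta_K|\}^{D-1}$. We use (D2) only for counting, never to bound a height.

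\begin{defin}
A set of algebraic numbers is \emph{controlled} if it has at most $c^s$ elements, each of height at most $B^c$. A quantity attached to a cycle is controlled if it lies in a controlled set that does not depend on the cycle or on its length.
\end{defin}

A fixed rational function over $\QQ$ takes controlled values at controlled arguments. Each argument below has an absolutely bounded number of steps, so the constants stay absolute.

\begin{lemma}\label{control}
\begin{enumerate}
\item[(a)] If $\Xi\subset K^*$ is controlled, so is the set of $x\in K$ such that $x^2$ and $(1-x)^2$ lie in $\Xi R_S^*$.
\item[(b)] Let $K'/K$ have degree at most $2$ and be unramified at the primes outside $S$ that do not divide $6$. Let $S'$ be the set of places of $K'$ above $S$, $2$ or $3$. Then the set of $x$ such that $x$ and $1-x$ are $S'$-units is controlled.
\end{enumerate}
\end{lemma}
\begin{proof}
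(a) Write $x^2=\xi\epsilon\eta^2$ with $\xi\in\Xi$, $\eta\in R_S^*$, and $\epsilon$ one of the representatives in (D4). Then $x/\eta$ is a square root of $\xi\epsilon$, so it is controlled. Treat $1-x$ in the same way and apply (D1).

(b) We have $|S'|\leq2(s+2D)\leq10s$ and $Q_{S'}\leq(6^DQ_S)^2$. At each prime $\p$ the relative discriminant divides $4\p$, so $|\Delta_{K'}|\leq24^D\Delta_K^2Q_S$. Apply (D1) in $K'$.
\end{proof}

\subsection{Proof of Theorem \ref{main} for the lengths $4$ and $6$}

\begin{lemma}\label{len4}
The cross-ratios of the $(S,4)$-cycles for which $\CC_2$ lies in a given ideal class form a controlled set.
\end{lemma}
\begin{proof}
It suffices to treat $u=\varrho(0,2;1,3)$. By (\ref{ideals}), $u$ is an $S$-unit and $(1-u)R_S=\CC_2^2$. As the class of $\CC_2$ is fixed, $1-u$ lies in a fixed coset of $R_S^*K^{*2}$. So there are at most $2^s$ possibilities for $K'=K(y)$, where $y^2=1-u$, and each is as in Lemma \ref{control}(b). The numbers $x=(1+y)/2$ and $1-x$ are $S'$-integers with product $u/4$, so they are $S'$-units. Hence $x$ and $u=4x(1-x)$ are controlled.
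\end{proof}

\begin{lemma}\label{len6}
The set $\Lambda_{S,6}$ is controlled.
\end{lemma}
\begin{proof}
For $i\in\ZZ/3\ZZ$, represent $P_{2i}$ by $\bp_i$ and $P_{2i+3}$ by $\bq_i$, scaled so that $\sum\bp_i=\sum\bq_i=0$. Then $\alpha=[\bp_i,\bp_{i+1}]$ and $\beta=[\bq_i,\bq_{i+1}]$ do not depend on $i$. By Proposition \ref{ms}, $\mathfrak{g}(\bp_i)\mathfrak{g}(\bp_{i+1})=\alpha\I_2^{-1}$ for all $i$. So the three ideals $\mathfrak{g}(\bp_i)$ are equal, and likewise the $\mathfrak{g}(\bq_i)$. Multiply the $\bq_i$ by a common scalar so that $[\bp_0,\bq_1]=1$. Then $\mathfrak{g}(\bp_i)\mathfrak{g}(\bq_j)=\I_1^{-1}$. Put
\[
a_i=[\bp_{i+1},\bq_{i+2}],\qquad b_i=[\bp_{i+2},\bq_{i+1}],\qquad t_i=-[\bp_i,\bq_i].
\]
The $a_i$ and $b_i$ are $S$-units, and each $t_i$ generates $\CC_3$. The rows and columns of the matrix $([\bp_i,\bq_j])$ sum to zero. Together with the Pl\"ucker relation, this gives
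\begin{equation}\label{six}
t_k=a_i+b_j=a_j+b_i\quad(\{i,j,k\}=\{0,1,2\}),\qquad \alpha\beta=t_0t_1-a_2b_2 .
\end{equation}
In the coordinate where $P_0,P_2,P_4$ are $\infty,0,1$, the point $P_{2j+3}$ is $-[\bp_1,\bq_j]/[\bp_0,\bq_j]$. So it suffices to control the ratios of the six units $a_i,b_i$.

\medskip\noindent\emph{Case 1: $a_0=a_1=a_2=a$.} By (\ref{six}) the $b_i$ have a common value $b$, and $\alpha\beta=a^2+ab+b^2$. The linear map $M$ with $M\bp_i=\bq_{i-1}$ sends $P_{2i}$ to $P_{2i+1}$. We have $\det M=\beta/\alpha$ and
\[
\alpha\,{\rm tr}\,M=[\bq_2,\bp_1]+[\bp_0,\bq_0]=-(2a+b).
\]
By Lemma \ref{three}, $M$ has good reduction outside $S$. With $u=a/b$, it follows that
\[
\frac{({\rm tr}\,M)^2}{\det M}=\frac{(2a+b)^2}{a^2+ab+b^2}=4-\frac{3}{u^2+u+1}
\]
lies in $R_S$. Thus $(u-\omega)(u-\omega^2)$ divides $3$, where $\omega$ is a primitive cube root of unity. Lemma \ref{control}(b), with $K'=K(\omega)$ and $x=u/\omega$, shows that $u$ is controlled.

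\medskip\noindent\emph{Case 2: the $a_i$ are not all equal.} After shifting the indices we have $a_0\neq a_1$. By (\ref{six}),
\begin{equation}\label{diff}
t_0-t_1=a_1-a_0=b_1-b_0\neq0 .
\end{equation}
So $w=t_0/t_1$ is an $S$-unit different from $1$, and (\ref{six}) gives
\begin{equation}\label{w}
a_1=wa_0+(w-1)b_2,\qquad b_1=wb_0+(w-1)a_2 .
\end{equation}
For a given $w$, apply (D1) to these two equations, and use $b_1/a_1=(1-a_0/a_1)/(1-b_0/b_1)$. We find at most $c^s$ possibilities for the ratios of the six units, and
\begin{equation}\label{ratios}
\text{each of these ratios has height at most }B^c(1+h(w)).
\end{equation}
It remains to control $w$.

We first bound its height. Put $\Omega=\exp\bigl(B^c\log(2+h(w))\bigr)$ with $c$ large enough. Let $(x,y)$ be one of the pairs $(t_0,t_1)$, $(a_0,-b_1)$, $(a_1,-b_0)$. The quotient $x/y$ is an $S$-unit different from $1$; for the last two pairs this is because $x-y=t_2\neq0$. By (\ref{ratios}) and (D3), applied to $x/y$ and to $y/x$, we have $\max\{|x|_v,|y|_v\}\leq\Omega|x-y|_v$ for all $v\in S$. With (\ref{diff}) we obtain
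\[
\max\{|t_0|_v,|t_1|_v\}\leq\Omega|a_1-a_0|_v\leq2\Omega\max\{|a_0|_v,|a_1|_v\}\leq2\Omega^2|t_2|_v .
\]
Since $t_0/t_2$ and $t_1/t_2$ are $S$-units, their heights are at most $s\log(2\Omega^2)$. Hence $h(w)\leq B^c\log(2+h(w))$, and so $h(w)\leq B^c$.

We now count the values of $w$. Rewrite (\ref{w}) as
\[
w-\frac{a_1}{b_2}+\frac{wa_0}{b_2}=1,\qquad w-\frac{b_1}{a_2}+\frac{wb_0}{a_2}=1 .
\]
In each equation the first two terms differ from $1$, because $w\neq1$ and $t_0\neq0$. By (D2), apart from at most $c^s$ values of $w$, the third term is $1$ in both equations. Then $b_2=wa_0$, $a_1=w^2a_0$ and $b_1=w^2b_0$, and (\ref{diff}) gives $a_0=b_0$. So $t_1=a_0(1+w)$ and $t_2=a_0(1+w^2)$. These generate the same ideal, hence $1+w$ divides $2$. Lemma \ref{control}(b), with $K'=K$ and $x=-w$, leaves at most $c^s$ such values.
\end{proof}

\subsection{Proof of Theorem \ref{main} for all lengths}

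\begin{lemma}\label{general}
The union of the sets $\Lambda_{S,n}$ with $n\geq5$, $n\neq6$, is controlled.
\end{lemma}
\begin{proof}
Such an $n$ is divisible by a prime $p\geq5$, or by $9$, or by $8$, or equals $12$. Choose one alternative that holds, and put $r=p,3,4,6$ respectively. Put $m=n/r$ and $J_a=a+m\ZZ/n\ZZ$. The points indexed by $J_a$ form an $(S,r)$-cycle of $\Phi^m$, whose normalized ideals are $\CC_{km}\CC_m^{-1}$.

Call an index $j\notin J_a$ \emph{balanced} for three distinct indices $i_1,i_2,i_3\in J_a$ if the three numbers $\gcd(j-i_\nu,n)$ are equal. In that case (\ref{ideals}) shows that $\varrho=\varrho(j,i_1;i_2,i_3)$ satisfies
\begin{equation}\label{balanced}
\varrho R_S=\CC_{i_1-i_3}\CC_{i_1-i_2}^{-1},\qquad(1-\varrho)R_S=\CC_{i_2-i_3}\CC_{i_1-i_2}^{-1}.
\end{equation}
We have the following supply of balanced indices.
\begin{enumerate}
\item[(i)] Let $r=p$, let $p^k$ exactly divide $n$, and let $j\notin J_0$. As $i$ runs over $J_0$, the number $\gcd(j-i,m)$ is constant, and $p^k$ divides $j-i$ at most once. So $\gcd(j-i,n)$ takes the same value at least $p-1$ times, and $j$ is balanced for some triple in $J_0$.
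\item[(ii)] Let $r=3$ or $4$, and let $q$ be the prime dividing $r$. Then $q\mid m$. If $j\not\equiv a\pmod q$, then $\gcd(j-i,n)$ is prime to $q$ for $i\in J_a$, and equals $\gcd(j-a,m)$. So $j$ is balanced for every triple in $J_a$.
\item[(iii)] If $n=12$, an odd $j$ is balanced for $j+1,j+5,j+7\in J_0$.
\end{enumerate}

The cross-ratios within each subcycle are controlled. For $r=p$ its normalized ideals are trivial, so this follows from (\ref{ideals}) and (D1), with a controlled set independent of $p$. For $r=3$ there is nothing to prove, and for $r=6$ we have Lemma \ref{len6}. For $r=4$, (ii) and (\ref{balanced}) show that $\CC_{2m}\CC_m^{-1}$ is generated by $\varrho(1,0;m,2m)$. This ideal is therefore principal, and Lemma \ref{len4} applies with the trivial class.

By (\ref{square}) for the subcycles, the squares of the ideals $\CC_{km}\CC_m^{-1}$ have controlled generators. Lemma \ref{control}(a) now shows that all the cross-ratios in (\ref{balanced}) are controlled.

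Choose the coordinate in which $P_0,P_m,P_{2m}$ are $\infty,0,1$. The other points indexed by $J_0$ have controlled coordinates. If $j$ is balanced for a triple, then $P_j$ is a rational function of that triple and of a controlled cross-ratio. In cases (i) and (iii) this controls every remaining point in one step. In case (ii), one step from $J_0$ controls the $P_j$ with $q\nmid j$, and these include the points indexed by $J_1$. A second step, from $J_1$, controls the rest. Finally, every cross-ratio is a rational function of four of the points.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemmas \ref{len6} and \ref{general}, the set $\bigcup_{n\neq4}\Lambda_{S,n}$ is controlled. For $n=4$ the class of $\CC_2$ lies in $\Cl[2]$, by (\ref{square}). So Lemma \ref{len4} shows that $\Lambda_{S,4}$ is a union of $|\Cl[2]|$ controlled sets. The assertions on ideals follow from (\ref{square}), because a nonzero $x\in R_S$ satisfies $\log\Nm(xR_S)\leq Dh(x)$.
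\end{proof}

\subsection{Proofs of the other results}

Call a \emph{candidate} a tuple $(\infty,0,1,z_3,\ldots,z_{n-1})$ of distinct points of $\mathbb{P}_1(K)$ whose entries $z_i$ satisfy the height bound of Theorem \ref{main}(a). There are finitely many candidates of all lengths together, and they can be listed. Every $(S,n)$-cycle with $n\geq3$ is the image of a candidate under $\PGL(K)$.

\begin{proof}[Proof of Corollary \ref{cor}]
Let $(P_i)$ be an $(S,n)$-cycle of $\Phi$, and let $M$ be the automorphism that agrees with $\Phi$ at $P_0,P_1,P_2$. By Lemma \ref{three}, $M\in\PGL(R_S)$. If $M$ agrees with $\Phi$ on the whole cycle, it has order $n$ and the cycle has the stated form.

Otherwise there is a $j\notin\{0,1,2\}$ with $P'=M^{-1}(P_{j+1})\neq P_j$. Note that $P'\neq P_0,P_1,P_2$. Fix $\p\notin S$, and write $M^{-1}\circ\Phi=[F:G]$ with $\p$-integral coefficients and unit resultant. This map fixes $P_0,P_1,P_2$. By Gauss's lemma, $XG-YF$ is divisible over $R_\p$ by the product of the three primitive linear forms that vanish at these points. Evaluating at a primitive vector for $P_j$ gives
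\[
\delta_\p(P_j,P')\geq\delta_\p(P_0,P_j)+\delta_\p(P_1,P_j)+\delta_\p(P_2,P_j).
\]
Also $\delta_\p(P_0,P')=\delta_\p(P_1,P_{j+1})=\delta_\p(P_0,P_j)$. Hence $\lambda=\varrho(P_0,P_1;P_j,P')$, which is not $1$, satisfies
\begin{align*}
v_\p(1-\lambda)&=\delta_\p(P_0,P_1)+\delta_\p(P_j,P')-\delta_\p(P_0,P')-\delta_\p(P_1,P_j)\\
&\geq\delta_\p(P_0,P_1)+\delta_\p(P_2,P_j)\geq2v_\p(\I_1).
\end{align*}
So $\I_1^2$ divides $1-\lambda$. On the other hand,
\[
\lambda=\varrho(P_0,P_1;P_j,P_2)\,\varrho(P_0,P_1;P_2,P')=\varrho(0,1;j,2)\,\varrho(1,2;3,j+1).
\]
Theorem \ref{main}(a) now bounds $\Nm\I_1$ as well as $\Nm\CC_2$, and we obtain
\begin{equation}\label{I1}
\log\Nm(\I_1^2\I_2)\leq B^c .
\end{equation}
Applying Lemma \ref{lattice} to each candidate proves the first assertion. It also proves the ``only if'' part of the second.

Conversely, let $M\in\PGL(R_S)$ have order $n$. Every point $P\in\mathbb{P}_1(K)$ not fixed by $M$ has an orbit of length $n$, which is an $(S,n)$-cycle by Remark \ref{degree}. Choose $\p\notin S$ that splits in the field of definition of the fixed points of $M$. As $P$ approaches a fixed point $\p$-adically, $\delta_\p(P,M(P))$ tends to infinity. Since $\I_1$ is invariant under equivalence, we obtain infinitely many classes.
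\end{proof}

\begin{proof}[Proof of Theorem \ref{algo}]
Lengths $1$ and $2$ always occur. For each candidate we must decide whether one of its images under $\PGL(K)$ is a cycle. The set $\mathbb{I}_S$ is then given by (\ref{square}). If $s=1$ and $S$ contains a real place, then $R_S=\ZZ$. So it suffices to treat the following two cases.

\medskip\noindent\emph{Case 1: (\ref{hyp}) holds.} Suppose first that the candidate is not a cycle of an automorphism. Then every image that is an $(S,n)$-cycle satisfies (\ref{I1}). We list the possible classes by Lemma \ref{lattice} and test them by Proposition \ref{criterion}(a),(c). By Lemma \ref{three}, this finds exactly the exceptional classes of Corollary \ref{cor}.

Now suppose that the candidate is a cycle of an automorphism, given by a matrix $M$ with entries in $R_S$. By Lemma \ref{three} and Remark \ref{degree}, its image under $A$ is an $(S,n)$-cycle if and only if $AMA^{-1}\in\PGL(R_S)$. Such an $A$ exists if and only if there is a square lattice $L$ with $ML=\mathfrak{t}L$ for a fractional ideal $\mathfrak{t}$. In that case $\mathfrak{t}^2=(\det M)R_S$, so $ML\subset L$. Since $K^2$ is free of rank one over the \'etale quadratic algebra $K[M]$, we may regard $L$ as a fractional ideal of the order $R_S[M]$. These ideals form finitely many classes modulo $K[M]^*$, which can be listed. Both conditions on $L$ depend only on its class, so they can be tested.

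\medskip\noindent\emph{Case 2: $|\Cl|$ is odd.} We show that every $(S,n)$-cycle has an image under $\PGL(K)$ that is admissible with $\I_1=R_S$. By Proposition \ref{criterion}(b) such an image is again a cycle, and Theorem \ref{main}(a) bounds the norm of its ideal $\I_2$. It then suffices to apply Lemma \ref{lattice} to each candidate, and to test for admissibility and for $\I_1=R_S$.

Let $L_i$ be the intersection of $R_S^2$ with the line $P_i$. The lattice $L=L_0\oplus L_1$ is square, since $|\Cl|$ is odd. Choose $A$ with $A(L)=\mathfrak{a}\oplus\mathfrak{a}$, and consider the tuple $(A(P_i))$. At a prime $\p\nmid\I_1$ the map $A$ has good reduction, and there is nothing to prove.

Let $\p\mid\I_1$. Choose a coordinate over $R_\p$ with $P_0=0$, and write $P_i=z_i$. Then $v_\p(z_i)\geq v_\p(z_1)>0$, and $\Phi(z)=z_1+\sum_{k\geq1}\gamma_kz^k$ with $\gamma_k\in R_\p$. Up to $\PGL(R_\p)$ we have $A(z)=z/z_1$. The new points $\xi_i=z_i/z_1$ are $\p$-integral, with $\xi_0=0$ and $\xi_1=1$, and
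\[
\xi_{i+1}=1+\sum_{k\geq1}\gamma_kz_1^{k-1}\xi_i^k .
\]
The localized ring of the new tuple is $R_\p[\xi]$, where $\xi=(\xi_i)\in R_\p^n$. It is closed in $R_\p^n$, so the series shows that it contains the shift of $\xi$. Thus the new tuple is admissible and has $\I_1=R_S$.
\end{proof}

\begin{lemma}\label{four}
Let $u\neq1$ be an $S$-unit with $(1-u)R_S=\mathfrak{c}^2$, where the class of $\mathfrak{c}$ is a square. Then there is an $(S,4)$-cycle with $\I_1=R_S$, $\I_2=\mathfrak{c}$ and $\varrho(0,2;1,3)=u$.
\end{lemma}
\begin{proof}
The lattice $\mathfrak{c}\oplus R_S$ is square. Choose $A$ that maps it to some $\mathfrak{a}\oplus\mathfrak{a}$, and let $P_0,\ldots,P_3$ be the images of $0,\infty,1-u,1$. Their cross-ratio is $u$. Let $\gamma$ generate $\mathfrak{c}R_\p$. Up to $\PGL(R_\p)$, the four points are represented by the primitive vectors
\[
(0,1),\qquad(1,0),\qquad((1-u)/\gamma,1),\qquad(1,\gamma).
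\]
Hence $\I(P_i,P_{i+1})=R_S$ and $\I(P_i,P_{i+2})=\mathfrak{c}$ for all $i$. So $\AAA$ consists of the $(x_i)\in R_S^4$ with $x_0\equiv x_2$ and $x_1\equiv x_3$ modulo $\mathfrak{c}$. The tuple is admissible, and Proposition \ref{criterion}(b) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
(a) Let $q$ be the product of the primes dividing $2\prod_{k=1}^N(2^k-1)$, and let $K=\QQ(q^{1/4})$. Every prime dividing $q$ is totally ramified in $K$. Let $S$ consist of the three archimedean places and the place above $2$. For $1\leq k\leq N$ we have $(1-2^k)R_S=\mathfrak{d}_k^4$ for an ideal $\mathfrak{d}_k$. By Lemma \ref{four}, $\mathfrak{d}_k^2\in\mathbb{I}_{S,4}$. These $N$ ideals have distinct norms.

(b) Choose $\alpha$ with $3<\alpha<1/\theta$. Let $x$ be large, and put $y=(\log x)^\alpha$. The number $\nu$ of positive integers up to $x$ with no prime factor above $y$ satisfies the classical estimate $\nu=x^{1-1/\alpha+o(1)}$ (see \cite{Gr}). For each prime $q$ with $\sqrt\nu/2<q<\sqrt\nu$, two of these integers $a>b$ are congruent modulo $q^2$. Thus $a-b=kq^2$ with $1\leq k\leq4x/\nu$. There are $\nu^{1/2+o(1)}$ such primes, so one value of $k$ occurs for at least $x^{(1-3/\alpha)/2+o(1)}$ of them.

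Let $S$ consist of the real place, the primes up to $y$ and the primes dividing this $k$. Then $s\leq2y$, and $s\to\infty$ with $x$. For each of these primes $q$ outside $S$, Lemma \ref{four} with $u=b/a$ gives $qR_S\in\mathbb{I}_{S,4}$. Hence $\log|\mathbb{I}_{S,4}|\gg_\alpha\log x=y^{1/\alpha}$, and so $\log|\mathbb{I}_{S,4}|\geq s^\theta$ for large $x$.
\end{proof}

\end{document}
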